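\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\begin{document}

\title{Structural phase transformations in metals via gap-independent Car--Parrinello dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a variable-cell Car--Parrinello lagrangian that remains adiabatic when the electronic gap closes. Each orbital is given auxiliary components, which allow its occupation to change, and the electronic temperature then takes the place of the gap in the fictitious frequencies. We prove that ions and cell follow the finite-temperature Born--Oppenheimer trajectory with an error of first order in the fictitious mass, plus a term that measures the initial occupation of any bands left out. The constant in the bound is independent of the gap and, for screened interactions, of the number of atoms.
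\end{abstract}

\maketitle

Solids that change structure under pressure very often become metallic in the process. Focher {\sl et al.}~\cite{Focher} made such transformations accessible to simulation by joining the Car--Parrinello (CP) method~\cite{CP} to the deformable cell of Parrinello and Rahman (PR)~\cite{PR}, and observed the conversion of diamond silicon into the simple hexagonal structure. The electronic part of their scheme, however, relies on a gap $E_g$. The lowest fictitious frequency is of order $(E_g/\mu)^{1/2}$, where $\mu$ is the fictitious mass~\cite{PSB}, and when it falls the orbitals must be cooled by a thermostat~\cite{BP}. Reducing $\mu$ is not always a remedy. If two levels of different symmetry cross at the Fermi energy, the wrong one stays filled for every $\mu$. Accordingly, the convergence theorem of Bornemann and Sch\"utte~\cite{BS}, which bounds the deviation from the Born--Oppenheimer (BO) trajectory by $O(\mu^{1/2})$ for a fixed system, requires a gap. Errors of order $\mu$ have been derived perturbatively for insulators~\cite{TS,LLS}, and proved in special cases for polarizable force fields~\cite{ALL}.

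For metals the appropriate potential is the Mermin free energy~\cite{Mermin,WMA}. It is usually obtained by solving an electronic problem at each time step, either to self-consistency~\cite{Alavi,MVP} or in an auxiliary potential that is propagated dynamically~\cite{XL}. Lagrangians with dynamical occupations have also been proposed~\cite{DV,PAW}. Their difficulty lies in the rotations between nearly degenerate orbitals, which are slow~\cite{MVP}. The present CP-PAW code, for instance, keeps the orbitals close to eigenstates by a modification that is not exactly conservative~\cite{PAW}. To our knowledge, no CP scheme has been proved to follow the BO dynamics through a closure of the gap, and no CP error bound is uniform in the size of the system.

In this letter we give a lagrangian for which both statements can be proved, the second for screened interactions. It contains that of Ref.~\cite{Focher} as a special case, and requires neither self-consistency cycles nor diagonalization of the Kohn--Sham hamiltonian. Its error is of order $\mu$, for the cell as well as for the ions, with no condition on the spacing of the levels. All results are analytical.

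We write the cell as ${\bf h}=F{\bf h}_0$, where ${\bf h}_0$ is a fixed reference cell of volume $\Omega_0$ containing $N$ ions, and the position of ion $I$ as $Fx_I$. These variables are collected in $q=(\{x_I\},F)$, with the norm $|\delta q|^2=\sum_I|\delta x_I|^2+N|\delta F|^2$. The basis consists of the $N_b$ plane waves of the reference cell, spin included, that lie below a fixed cutoff. The electrons are described by a density matrix $0\le\gamma\le1$ with $\Tr\gamma=N_e$ and density $\rho(x)=\gamma(x,x)$. At pressure $p$ and electronic temperature $T=1/\beta>0$, the free enthalpy is
\begin{align}
U(q,\gamma)&=E(q,\gamma)+T\Tr[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)],\\
E(q,\gamma)&=\Tr H_0\gamma+\frac12\int n\,(v_F*n)+\int e(F,\rho)+E_{sr}+p\,\Omega_0\det F .
\label{E}
\end{align}
Here $H_0$ contains the kinetic energy, possibly with a smoothed cutoff~\cite{Bern}, and the short-range local and separable parts of the pseudopotentials. The function $n$ is $\rho$ minus the smeared ionic charges, and $E_{sr}$ is a sum of pair potentials. All atomic functions are smooth and of finite range. The local exchange--correlation energy $e$ is taken to be smooth down to $\rho=0$. We denote by $\kappa$ a bound on the $L^1$ norms, over the cell, of the Hartree kernel $v_F$ and of its first three $F$ derivatives. It is finite for the periodic Coulomb kernel, and independent of $N$ for a screened one. The Kohn--Sham hamiltonian is $H=\partial E/\partial\gamma$.

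We now take $M$ orbitals, $N_e<M\le N_b$, as the columns of an $N_b\times M$ matrix $\Psi$, and append to them an $M\times M$ block $\Xi$ of auxiliary components. Only the extended orbitals are required to be orthonormal:
\begin{equation}
\Phi=\begin{pmatrix}\Psi\\ \Xi\end{pmatrix},\qquad \Phi^\dagger\Phi=1,\qquad \gamma=\Psi\Psi^\dagger .
\end{equation}
The Pauli bounds on $\gamma$ then hold automatically, and the occupations are the eigenvalues of $\Psi^\dagger\Psi$. This is the familiar purification of a mixed state~\cite{pur}, used here as a set of dynamical variables. The lagrangian is
\begin{align}
{\cal L}={}&\mu\Tr\dot\Phi^\dagger\dot\Phi+\frac12\sum_I m_I|F\dot x_I|^2+\frac12NW\Tr\dot F^t\dot F-U(q,\Psi\Psi^\dagger)\nonumber\\
&+\Tr\Lambda(\Phi^\dagger\Phi-1)+\nu\,(\Tr\Psi^\dagger\Psi-N_e),
\label{L}
\end{align}
where $m_I$ are the ionic masses and $\Lambda$, $\nu$ are multipliers. The cell term, with inertia $W$, has the invariant form of Ref.~\cite{Wz} and coincides with that of PR for a cubic ${\bf h}_0$. For $M=N_e$ the constraints would force $\Xi=0$, and we would recover Ref.~\cite{Focher}. If only the occupations move, the first term reduces to the angular parametrization of Ref.~\cite{PAW}.

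With $\cG=F^tF$, and a constant absorbed in $\Lambda$, the equations of motion are
\begin{align}
\mu\ddot\Psi&=-(H-\nu)\Psi-T\,\Psi\ln(\Psi^\dagger\Psi)+\Psi\Lambda,\label{eqPsi}\\
\mu\ddot\Xi&=-T\,\Xi\ln(\Xi^\dagger\Xi)+\Xi\Lambda,\label{eqXi}\\
m_I\frac{d}{dt}(\cG\dot x_I)&=-\frac{\partial E}{\partial x_I},\qquad
NW\ddot F=\sum_I m_IF\dot x_I\dot x_I^t-\frac{\partial E}{\partial F}.\label{eqq}
\end{align}
The forces are continuous even where an occupation reaches 0 or 1. Since $\Xi^\dagger\Xi=1-\Psi^\dagger\Psi$, the main addition to an ordinary CP step with $M$ orbitals is the diagonalization of one $M\times M$ overlap matrix. The exact BO motion, which we mark with a bar, obeys Eq.~(\ref{eqq}) with $\gamma$ equal to the minimizer of $U$. This is $\bar\gamma=(1+e^{\beta\bar H})^{-1}$, where $\bar H=H(\bar q,\bar\gamma)-\epsilon_F$. Its eigenvalues $f_i$ correspond to the levels $\epsilon_i$ of $\bar H$.

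To see why Eq.~(\ref{L}) needs no gap, consider the velocities that change $\gamma$. Let $\langle V,V'\rangle={\rm Re}\Tr V^\dagger V'$. For a hermitian $N_b\times N_b$ matrix $B$, extended by zero to the auxiliary components, put
\begin{equation}
Y_B=(1-\Phi\Phi^\dagger)B\Phi,\qquad X_B(\gamma)=B\gamma+\gamma B-2\gamma B\gamma .
\end{equation}
The velocity $\dot\Phi=Y_B$ preserves orthonormality and gives $\dot\gamma=X_B(\gamma)$. For any $V$ that preserves orthonormality $\Phi^\dagger V$ is antihermitian, so that
\begin{equation}
d(\Tr B\gamma)[V]=2\langle Y_B,V\rangle,\qquad |Y_B|^2=\tfrac12\Tr BX_B(\gamma).
\label{grad}
\end{equation}
Velocities orthogonal to all the $Y_B$ therefore leave $\gamma$ unchanged, and $V$ preserves $N_e$ exactly when $\langle Y_1,V\rangle=0$. We shall write $w=\gamma(1-\gamma)$ and $s=\Tr w$, so that $\langle Y_1,Y_B\rangle=\Tr Bw$ and $|Y_1|^2=s$. The constraints are thus regular, and Eqs.~(\ref{eqPsi})--(\ref{eqq}) have local solutions, whenever $\gamma$ is not a projector.

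Take now $M=N_b$ and small oscillations about $\bar\gamma$ in a frozen hamiltonian. In its eigenbasis $(X_B)_{ij}=c_{ij}B_{ij}$, with $c_{ij}=f_i(1-f_j)+f_j(1-f_i)$. By Eq.~(\ref{grad}) the kinetic energy is $\frac\mu2\sum|\dot\gamma_{ij}|^2/c_{ij}$. The potential is $T$ times the relative entropy
\begin{equation}
S=\Tr\big[\gamma(\ln\gamma-\ln\bar\gamma)+(1-\gamma)\big(\ln(1-\gamma)-\ln(1-\bar\gamma)\big)\big].
\end{equation}
To second order in $\delta=\gamma-\bar\gamma$ it equals $\frac12\sum|\delta_{ij}|^2(\epsilon_i-\epsilon_j)/(f_j-f_i)$. Since $f_j-f_i=c_{ij}\tanh[\beta(\epsilon_i-\epsilon_j)/2]$, we find
\begin{equation}
\mu\,\omega_{ij}^2=(\epsilon_i-\epsilon_j)\coth\frac{\epsilon_i-\epsilon_j}{2T}\;\ge\;2T .
\label{freq}
\end{equation}
For well separated levels this is the usual CP spectrum~\cite{PSB}. For nearly degenerate levels the inertia of a rotation vanishes together with its restoring force, and the frequency stays finite.

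We next state the result for the full nonlinear dynamics. A point $z=(q,\gamma)$ is called admissible if $0\le\gamma\le1$, if $F$ lies in a fixed compact convex set of matrices with positive determinant, and if the $x_I$ and their periodic images are at least a distance $r_0$ apart. We consider an admissible BO trajectory on an interval $[0,t_1]$ and make two assumptions about it.

(i) The electronic state is stable: for some $\theta>0$, and for all $\gamma$ with $N_e$ electrons,
\begin{equation}
U(\bar q,\gamma)-U(\bar q,\bar\gamma)\ge\theta\,TS .
\label{stab}
\end{equation}

(ii) The quantities $|\dot{\bar x}_I|$, $|\ddot{\bar x}_I|$, $|\dot{\bar F}|$ and the operator norms of the first three time derivatives of $\bar H$ are bounded by a constant $K$.

If $E$ is convex in $\gamma$, as in Hartree theory, (i) holds with $\theta=1$. In a given cell, compactness shows that it holds for some $\theta$ whenever the minimum is unique and has a positive hessian, and (ii) then follows from the implicit function theorem. Neither assumption excludes degenerate or crossing levels. By Rayleigh's principle, (i) also extends the bound in Eq.~(\ref{freq}) to $\mu\omega^2\ge2\theta T$ for the self-consistent modes.

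The velocity that the orbitals ought to have is found by solving $X_A(\bar\gamma)=\dot{\bar\gamma}$. This gives $A_{ij}=-\dot{\bar H}_{ij}\tanh[\beta(\epsilon_i-\epsilon_j)/2]/(\epsilon_i-\epsilon_j)$. The partial fraction expansion of $\tanh$ turns it into
\begin{equation}
A=-\int_{-\infty}^{\infty}d\tau\,\varphi(\tau)\,e^{i\tau\bar H}\dot{\bar H}e^{-i\tau\bar H},\qquad
\varphi(\tau)=\sum_{k=1,3,\dots}\frac{2}{\pi k}\,e^{-k\pi T|\tau|},
\label{A}
\end{equation}
which is the generator used by Hastings in quantum belief propagation~\cite{Hastings}. Here $\int\varphi=\beta/2$, and the first two $t$ derivatives of $e^{i\tau\bar H}$ are bounded by $K|\tau|$ and $K|\tau|+K^2\tau^2$. Hence the operator norms of $A$, $\dot A$ and $\ddot A$ are bounded in terms of $K$ and $T$ alone. At the actual state $\Phi$ we define
\begin{equation}
a=\frac{\Tr Aw}{s},\qquad B=A-a,\qquad Y=Y_B .
\label{Y}
\end{equation}
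The velocity $Y$ respects all the constraints, and $|a|\le\|A\|$. Moreover $a=0$ at $\gamma=\bar\gamma$, because $2\Tr A\bar w=\Tr\dot{\bar\gamma}=0$. We measure the total error by
\begin{equation}
\cD=\mu|\dot\Phi-Y|^2+|\dot q-\dot{\bar q}|^2+|q-\bar q|^2+S .
\end{equation}

{\sl Under assumptions (i) and (ii), every solution of Eqs.~(\ref{eqPsi})--(\ref{eqq}) satisfies
\begin{equation}
\cD(t)\le Ce^{Ct}\,\big[\cD(0)+\mu^2N\big]
\label{main}
\end{equation}
for $t\le t_1$, as long as it remains admissible and $\gamma$ is not a projector. The constant $C$ depends only on $T$, $\theta$, $K$, $\kappa$ and on the intensive data of the model. It is otherwise independent of $N$, and it is independent of $\mu$, of $M$ and of the spacing of the levels.}

By intensive data we mean the atomic functions, $e$, the masses, $W$, $p$, $r_0$, the range of $F$, the cutoff, and bounds on $N_b/\Omega_0$ and $\Omega_0/N$.

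Suppose that the run starts from the exact positions and velocities, with $\gamma=\bar\gamma$ and $\dot\Phi=Y$. The last condition is simply $\dot\Phi=0$ if ions and cell start at rest. Then $\cD(0)=0$, and
\begin{equation}
\Big(\frac1N\sum_I|x_I-\bar x_I|^2\Big)^{1/2}+|F-\bar F|\le Ce^{Ct}\mu ,
\label{rms}
\end{equation}
with the same bound for the velocities. Starting from $\dot\Phi=0$ with moving ions gives $\cD(0)\le C\mu N$, and thus an error $O(\mu^{1/2})$.

The choice $\gamma=\bar\gamma$ requires $M=N_b$. For smaller $M$ we fill the lowest $M$ levels, raising the Fermi energy by an amount $\xi T$ to preserve $N_e$. Let the omitted levels lie above $\epsilon_F$ and have total occupation $n_d$. They contribute $-\sum\ln(1-f_i)\le2n_d$ to $S$. The retained ones contribute at most their symmetrized relative entropy, which is $\xi n_d$. In Eq.~(\ref{rms}), $\mu$ is then replaced by $\mu+[(2+\xi)n_d/N]^{1/2}$. No gap is needed above the last retained level either.

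The proviso in Eq.~(\ref{main}) is automatic when the right-hand side is small enough and the BO trajectory lies in the interior of the admissible set. Indeed $|q-\bar q|^2\le\cD$, and $\sqrt s\ge\sqrt{\bar s}-\sqrt S$ by Eq.~(\ref{klein}) below, while the velocities remain bounded. In any given cell, with the unscreened Coulomb interaction and $M=N_b$, the dynamics therefore converges on the whole of $[0,t_1]$ as $\mu\to0$.

We prove Eq.~(\ref{main}) by the relative entropy method~\cite{rel}. A harmonic expansion would not suffice, since many occupations are exponentially close to 0 or 1 and nothing prevents the dynamics from reaching these values. We use instead inequalities that hold for all $\gamma$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert--Schmidt norms of a matrix, or the $L^\infty$, $L^1$ and $L^2$ norms of a function on the reference cell. We write $R[\cdot]$ for the remainder after a first-order Taylor expansion, and $O(X)$ for a quantity bounded by $CX$.

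We begin with the entropy. Let $\ell(x)=\ln[x/(1-x)]$, so that $\bar\ell=\ell(\bar\gamma)=-\beta\bar H$. Let $d(x|y)$ be the relative entropy of two occupations $x$ and $y$. It obeys $d(x|y)\ge(x-y)^2\,\ell(y)/\tanh[\ell(y)/2]$~\cite{FHSS}. Setting $x=\sin^2\alpha$ and $y=\sin^2\alpha'$, Jensen's inequality also gives
\[
d(x|y)\ge-\ln\cos^2(\alpha-\alpha')\ge\sin^2(\alpha-\alpha')\ge\big(\sqrt{x(1-x)}-\sqrt{y(1-y)}\big)^2 .
\]
We evaluate these inequalities on the eigenvalues of $\gamma$ and $\bar\gamma$, and sum them with the squared overlaps of the eigenvectors as weights. The result is
\begin{equation}
2\|\delta\|_2^2\le S,\qquad \Tr\delta|\bar\ell|\delta\le S,\qquad \|\sqrt w-\sqrt{\bar w}\|_2^2\le S .
\label{klein}
\end{equation}
The last inequality implies $|a|s=|\Tr A(w-\bar w)|\le\|A\|\sqrt S\,(2\sqrt s+\sqrt S)$. Using this when $S\le s$, and $|a|\le\|A\|$ when $S>s$, we obtain
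\begin{equation}
a^2s\le9\|A\|^2S .
\label{abound}
\end{equation}
Thus the constraint on $N_e$ does no harm in an insulator, where $s$ is very small.

The central estimate concerns the function $\eta(x)=x(1-x)\ell(x)$ expanded about $\bar\gamma$:
\begin{equation}
\|R[\eta(\gamma)]\|_1\le7S .
\label{eta}
\end{equation}
To derive it, note that for $r>0$ the remainder of the resolvent,
\[
K_r=R[(\gamma+r)^{-1}]=(\bar\gamma+r)^{-1}\delta\,(\gamma+r)^{-1}\delta\,(\bar\gamma+r)^{-1},
\]
is a positive matrix. Let $\chi(x)=x(1-x)\ln x$. The representation $\ln x=\int_0^\infty[(1+r)^{-1}-(x+r)^{-1}]\,dr$ gives
\begin{equation}
R[\gamma\ln\gamma]=\int_0^\infty rK_r\,dr,\qquad
R[\chi(\gamma)]=\int_0^\infty\Big[r(1+r)K_r-\frac{\delta^2}{1+r}\Big]dr .
\end{equation}
Call $S_+$ the trace of the first expression. The range $r\le1$ contributes at most $2S_++\|\delta\|_2^2\ln2$ to the trace norm of the second. For $r\ge1$, the matrices $(1+r)(\bar\gamma+r)^{-1}$ and $r(\gamma+r)^{-1}$ have norms at most 2 and 1, and each differs from the identity by at most $1/r$. The integrand then has trace norm at most $5\|\delta\|_2^2/[r(1+r)]$. Altogether $\|R[\chi(\gamma)]\|_1\le2S_++5\|\delta\|_2^2$. The same holds for $1-\gamma$ with a corresponding $S_-$, and $S_++S_-=S$. Since $\eta(x)=\chi(x)-\chi(1-x)$, Eq.~(\ref{eta}) follows from Eq.~(\ref{klein}).

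We apply this to
\begin{equation}
G(\gamma)=2\Tr B\eta(\gamma)-\Tr\bar\ell X_B(\gamma),
\end{equation}
holding $B$ fixed. For $0<\gamma<1$ we have $G=\Tr(\ell(\gamma)-\bar\ell)X_B(\gamma)$, so $G$ vanishes at $\bar\gamma$. Its linear term is $\Tr\delta\,D\ell[X_B(\bar\gamma)]$, because the derivative $D\ell$ at $\bar\gamma$ is a symmetric map. Now $X_B(\bar\gamma)=\dot{\bar\gamma}-2a\bar w$, while $D\ell[\dot{\bar\gamma}]=-\beta\dot{\bar H}$, $D\ell[\bar w]=1$ and $\Tr\delta=0$. The linear term is therefore $-\beta\Tr\dot{\bar H}\delta$. The remainder is $2\Tr BR[\eta]+2\Tr B\delta\bar\ell\delta$, and Eqs.~(\ref{klein}) and (\ref{eta}) give
\begin{equation}
\big|G(\gamma)+\beta\Tr\dot{\bar H}\delta\big|\le16\|B\|\,S .
\label{G}
\end{equation}
This bound involves neither the spectrum nor the dimension.

We turn to the energy. Put $|z-z'|^2=|q-q'|^2+\|\gamma-\gamma'\|_2^2$. We call a matrix or function $\cU(z)$ regular if, for all admissible $z$ and $z'$, with the expansion taken about $z'$,
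\begin{equation}
\|\cU(z)\|\le C,\qquad\|\cU(z)-\cU(z')\|_2\le C|z-z'|,\qquad\|R[\cU]\|_1\le C|z-z'|^2 .
\label{reg}
\end{equation}
The matrix $\gamma$ is regular. So are the kinetic matrix and the constant function $F$, because $N_b$ and $\Omega_0$ are $O(N)$.

Sums of atomic functions centered at the $x_I$, with bounded coefficients, are also regular. Each term changes by $O(|\delta x_I|+|\delta F|)$, and its remainder has $L^1$ norm $O(|\delta x_I|^2+|\delta F|^2)$. By admissibility, each point belongs to the supports of a bounded number of terms, which yields the first two bounds in Eq.~(\ref{reg}). The same argument applies to the kernels of the separable potentials, whose individual remainders have bounded rank. Projection on the basis does not increase any of the norms.

Regularity is preserved by sums and by products, as follows from H\"older's inequality and
\[
R[\cU\cV]=R[\cU]\,\cV(z')+\cU(z')\,R[\cV]+\delta\cU\,\delta\cV .
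\]
The same identity and Young's inequality cover convolution with $v_F$ or its first derivative, since $\|\delta\cU\|_1\le\Omega_0^{1/2}\|\delta\cU\|_2$. Smooth pointwise functions preserve regularity by Taylor's theorem. Finally, the map $\gamma\mapsto\rho$ and its adjoint, which turns a potential into a matrix, are bounded in the norms $\|\cdot\|_1$ and $\|\cdot\|$, and hence in $\|\cdot\|_2$ by interpolation.

It follows that $H$ is regular. Apart from the pair terms, $E$ is a sum of traces and integrals of regular quantities. By (ii) and $\|\dot{\bar\gamma}\|\le2\|A\|$, the same is true of its derivative along the BO velocity,
\[
P(z)=\Tr H(z)\dot{\bar\gamma}+\partial_qE(z)\cdot\dot{\bar q} .
\]
The pair terms can be expanded directly, since each ion has a bounded number of partners within range at $z$ or at $z'$. Expanding about $\bar z$, and writing $\delta H=H(z)-H(\bar z)$, we conclude that
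\begin{equation}
\|\delta H\|_2^2+|R[E]|+|R[P]|\le C|z-\bar z|^2\le C\cD .
\label{Ebound}
\end{equation}

We can now construct a quantity equivalent to $\cD$ whose time derivative is under control. Let $u=\dot\Phi-Y$, $\delta q=q-\bar q$, $y_I=\dot x_I-\dot{\bar x}_I$ and $Z=\dot F-\dot{\bar F}$, and define
\begin{align}
\cE&=\mu|u|^2+{\cal K}+\Delta+\lambda|\delta q|^2,\\
{\cal K}&=\frac12\sum_Im_I|Fy_I|^2+\frac12NW|Z|^2,\qquad
\Delta=U(z)-U(\bar z)-\partial_qE(\bar z)\cdot\delta q .
\end{align}
Since $\Delta=TS+R[E]$, we have $\cE\le C\cD$. For the opposite inequality we split
\begin{align*}
\Delta={}&[U(\bar q,\gamma)-U(\bar z)]+[E(q,\bar\gamma)-E(\bar z)-\partial_qE(\bar z)\cdot\delta q]\\
&+\int_0^1 d\zeta\,\Tr\big[H(q,\bar\gamma+\zeta\delta)-H(\bar q,\bar\gamma+\zeta\delta)\big]\delta .
\end{align*}
Equations~(\ref{stab}) and (\ref{reg}) then give $\Delta\ge\theta TS-C|\delta q|^2-C|\delta q|\,\|\delta\|_2$. For a sufficiently large constant $\lambda$, therefore, $\cD\le C\cE$.

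Subtracting the BO equations from Eq.~(\ref{eqq}), we find
\begin{align}
\dot{\cal K}=-\delta(\partial_qE)\cdot\delta\dot q+\sum_Im_I\Big\{&-y_I\cdot\frac{d}{dt}\big[(\cG-\bar\cG)\dot{\bar x}_I\big]-(\dot Fy_I)\cdot(Fy_I)\nonumber\\
&+(Z\dot x_I)\cdot(F\dot x_I)-(Z\dot{\bar x}_I)\cdot(\bar F\dot{\bar x}_I)\Big\},
\end{align}
where $\delta(\partial_qE)=\partial_qE(z)-\partial_qE(\bar z)$. The two cubic terms $\mp(Zy_I)\cdot(Fy_I)$ in the braces cancel. By (ii) the others are $O(|y_I|^2+|Z|^2+|F-\bar F|^2)$, so that the sum is $O(\cD)$.

For the electrons, the multipliers do no work on $u$, and so $2\mu\langle u,\ddot\Phi\rangle=-dU[u]$, where $dU$ is the differential in $\Phi$. Along the BO trajectory $\frac{d}{dt}U(\bar z)=\partial_qE(\bar z)\cdot\dot{\bar q}$. Adding the contributions, we arrive at
\begin{align}
\dot\cE&=J-2\mu\langle u,\dot Y\rangle+O(\cD),\label{Edot}\\
J&=dU[Y]+\delta(\partial_qE)\cdot\dot{\bar q}-\delta q\cdot\frac{d}{dt}\partial_qE(\bar z).
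\end{align}
Contracting the forces in Eqs.~(\ref{eqPsi}) and (\ref{eqXi}) with $Y$ gives $dU[Y]=\Tr HX_B(\gamma)+2T\Tr B\eta(\gamma)$, including at occupations 0 and 1. Since $\Tr X_B(\gamma)=0$, this is $\Tr\delta H\,X_B(\gamma)+TG(\gamma)$. We insert Eq.~(\ref{G}) and observe that the linear term of $P$ at $\bar z$ is $\Tr\dot{\bar H}\delta+\delta q\cdot\frac{d}{dt}\partial_qE(\bar z)$. All first-order terms cancel, leaving
\begin{equation}
J=R[P]+\Tr\delta H\,[X_B(\gamma)-X_A(\bar\gamma)]+O(S).
\end{equation}
The matrix in square brackets is $X_A(\gamma)-X_A(\bar\gamma)-2aw$, whose Hilbert--Schmidt norm is at most $6\|A\|\|\delta\|_2+|a|\sqrt s$. By Eqs.~(\ref{klein}), (\ref{abound}) and (\ref{Ebound}), $J=O(\cD)$.

There remains the inertial term in Eq.~(\ref{Edot}). Estimating it directly would give an error of order $\mu^{1/2}$, but its main part is a total derivative. We have
\[
\dot Y=Y_{\dot A}-\dot aY_1+DY_B[Y]+DY_B[u],
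\]
where $DY_B$ is the derivative in $\Phi$ at fixed $B$ and has norm at most $3\|B\|$. The term in $\dot a$ drops out because $\langle u,Y_1\rangle=0$. By Eq.~(\ref{grad}), $Y_B$ is a gradient on the manifold $\Phi^\dagger\Phi=1$, so its derivative is symmetric on tangent vectors. Hence $2\langle u,DY_B[Y]\rangle=2\langle Y,DY_B[u]\rangle=d|Y|^2[u]$, where the variation of $a$ again drops out because $\langle Y,Y_1\rangle=0$. Thus
\begin{equation}
2\langle u,\dot Y\rangle=dQ[u]+O(|u|^2),\qquad Q(t,\gamma)=\Tr\dot A\gamma+|Y|^2=Q_0-a^2s ,
\label{Q}
\end{equation}
with $Q_0=\Tr(\dot A\gamma+A^2\gamma-A\gamma A\gamma)$.

Define $Q'=\partial_tQ+DQ[X_B(\gamma)]$. Then $dQ[u]=\frac{d}{dt}Q-Q'$ along the actual trajectory, while $\frac{d}{dt}Q=Q'$ along $\bar\gamma$. Denoting by $\delta Q$ and $\delta Q'$ the differences between the values at $\gamma$ and at $\bar\gamma$, we get
\begin{equation}
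dQ[u]=\frac{d}{dt}\delta Q-\delta Q' .
\label{parts}
\end{equation}
Both differences are $O(\sqrt{NS})$. To see this, we write out
\[
Q'=\partial_tQ_0+DQ_0[X_A]-2a\,DQ_0[w]-2a\Tr(\dot Aw+Aw')+a^2\Tr w' ,
\]
where $w'=Dw[X_B]=wB(1-2\gamma)+(1-2\gamma)Bw$. The terms of $Q$ and $Q'$ without $a$ are traces of polynomials in $\gamma$, $A$, $\dot A$ and $\ddot A$, and change by $O(\|\delta\|_1)=O(\sqrt{NS})$. The terms with $a$ vanish at $\bar\gamma$. Each is a trace containing a factor $w$, and is therefore $O(|a|s)$, which is $O(\sqrt{NS})$ by Eq.~(\ref{abound}).

Combining Eqs.~(\ref{Edot}), (\ref{Q}) and (\ref{parts}), we obtain
\begin{equation}
\frac{d}{dt}(\cE+\mu\,\delta Q)\le C\cD+C\mu\sqrt{NS}\le C(\cD+\mu^2N).
\end{equation}
For a large enough constant $C_1$, the quantity $\cE+\mu\,\delta Q+C_1\mu^2N$ is bounded above and below by constant multiples of $\cD+\mu^2N$. Gronwall's inequality now yields Eq.~(\ref{main}), and the proof is complete.

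The limits of this result should be kept in mind. The reference is the Mermin dynamics at the chosen $T$ and in the chosen basis. Our constant $C$ grows as $T$ is lowered or the cutoff is raised, and Eq.~(\ref{main}) establishes an order of convergence on finite time intervals rather than a numerically useful error bar. For the bare Coulomb kernel $\kappa$ grows with the cell, so in that case we have proved independence of the gap but not of $N$. The choice $M=N_b$ is expensive with plane waves. For smaller $M$, some amplification of the initial occupation $n_d$ is unavoidable, since an omitted level that is protected by symmetry and later descends to $\epsilon_F$ can never be filled. We have not analyzed time discretization or thermostats, and the performance of the scheme on real materials remains to be tested.

In conclusion, the need for a gap is not intrinsic to CP dynamics. Once the orbitals are purified, a single conservative lagrangian moves ions, cell, orbitals and occupations together, with fictitious frequencies bounded below by the electronic temperature. Its trajectories converge to the BO ones at first order in $\mu$, whether the system is an insulator, a metal, or is passing from one to the other. This covers the kind of transformation for which the variable-cell method was first devised.

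\end{document}
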